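\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\NS}{\mathrm{NS}}

\title{Algebraicity of volume polynomials on fibred Kähler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huh asked whether there is a volume polynomial of Kähler classes which is not a limit of volume polynomials of divisors on complex projective varieties. We prove that no such example occurs on a compact Kähler manifold fibred over a curve, provided that the classes are algebraic on a smooth fibre. The classes may be transcendental on the total space, and the latter need not be projective. The same holds over a Kähler base of any dimension after intersecting with a movable class of the base.\\
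As an application we rule out examples on all uniruled Kähler threefolds, and on all projective threefolds which are neither of general type nor dominated by a product with an abelian factor. The question for arbitrary Kähler manifolds remains open.
\end{abstract}
{\small \textbf{Keywords:} volume polynomials, transcendental classes, Monge-Ampère energy, movable curves.}

\section{Introduction}
Let $X$ be a compact connected Kähler manifold of dimension $d$, and let $\alpha_1,\dots,\alpha_m\in H^{1,1}(X,\R)$ be nef classes. Their intersection numbers are collected in the \emph{volume polynomial}
$$
f_\alpha(x):=\frac{1}{d!}\int_X(x_1\alpha_1+\cdots+x_m\alpha_m)^d.
$$
Following \cite{Huh26}, coefficientwise limits of such polynomials are called \emph{analytic volume polynomials}. One can instead start from nef $\R$-divisors on integral complex projective varieties of dimension $d$. The limits are then the volume polynomials over $\C$ of \cite{Huh26}, which we call \emph{algebraic}. They form a closed cone $\V$, in general not convex.

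Algebraic volume polynomials are analytic, and analytic ones are Lorentzian (\cite{BH20}, \cite{Huh26}, \cite{HMWX26}). Much more is known on the algebraic side. There one can cut by hyperplanes, and $\V$ is preserved by partial derivatives, by minors and by many other linear operators (\cite{GHMSW25}). Huh \cite{Huh26} raised two questions.
\begin{itemize}
\item[(Q1)] Does there exist an analytic volume polynomial which is not algebraic?
\item[(Q2)] Are minors, and in particular partial derivatives, of analytic volume polynomials analytic?
\end{itemize}
There is no example for (Q1) in degree two or in two variables, because in these cases every Lorentzian polynomial is algebraic (\cite{HHMWW25}, \cite{She60}; see \cite{Huh26}). There is none on complex tori, since determinants of positive semidefinite Hermitian pencils are algebraic (\cite{HMWX26}). A density argument also excludes manifolds with $h^{2,0}=0$, and manifolds with arbitrarily small deformations of maximal Picard number. This argument is not available in general: a Kähler manifold need not have any projective deformation (\cite{Voi04}), and even on a projective manifold the divisors may span only a small part of $H^{1,1}$.

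Our main result requires algebraicity only along the fibres of a fibration. By a \emph{fibration} we mean a surjective holomorphic map $\pi:X\to Z$ with connected fibres between compact connected Kähler manifolds, with $r:=\dim Z\geq1$ and $n:=\dim X-r\geq 1$. We call a class $\gamma\in H^{r-1,r-1}(Z,\R)$ \emph{movable} if it is non-negative on all pseudoeffective $(1,1)$-classes.

\begin{theorem}\label{thmA}
Let $\pi:X\to Z$ be a fibration, let $\gamma$ be a movable class on $Z$, and let $\alpha_1,\dots,\alpha_m$ be Kähler classes on $X$ whose restrictions to a smooth fibre $F$ belong to $\NS(F)_\R$. Then
$$
f(x):=\frac{1}{(n+1)!}\int_X\pi^*\gamma\cdot(x_1\alpha_1+\cdots+x_m\alpha_m)^{n+1}
$$
is an algebraic volume polynomial. In particular $f_\alpha$ is algebraic if $Z$ is a curve.
\end{theorem}

The base is allowed to contain no curves at all. One may take $\gamma=\eta_1\cdots\eta_{r-1}$ for arbitrary nef classes $\eta_j$ on $Z$, and one may add the Kähler classes $\pi^*\eta_j+\epsilon\alpha_1$ to the list of the $\alpha_i$. Letting $\epsilon\to0$ shows that the derivative $\partial_{y_1}\cdots\partial_{y_{r-1}}f_{(\alpha,\pi^*\eta)}(x,y)$ is algebraic, and so are all its minors. This answers (Q2) positively for these derivatives in transcendental directions.

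The hypothesis on the classes can be replaced by a bimeromorphic condition on the manifold.

\begin{theorem}\label{thmB}
Let $X$ be a compact connected Kähler manifold with a non-constant meromorphic function $h$ such that $dh\wedge\eta=0$ for every holomorphic $2$-form $\eta$. Then the volume polynomial of any tuple of nef classes on $X$ is algebraic.
\end{theorem}

Combining this with classification theory gives the following result.

\begin{theorem}\label{thmC}
The volume polynomial of any tuple of nef $(1,1)$-classes on $X$ is algebraic in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is a projective manifold whose maximal rationally connected quotient has dimension at most $2$;
\item[(ii)] $X$ is a uniruled compact Kähler threefold;
\item[(iii)] $X$ is a smooth projective threefold, not of general type, and there is no dominant rational map $A\times Y\dashrightarrow X$ with $A$ an abelian variety of positive dimension and $\dim(A\times Y)=3$.
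\end{itemize}
\end{theorem}

The proof of Theorem \ref{thmA} does not deform $X$. Locally over $Z$, multiples of the classes come from line bundles, whose sections embed the fibres in a product of projective spaces. The Zariski closure $Q$ of the embedded fibres in the Hilbert scheme is a projective variety, and the moving curves in $Q$ give a \emph{convex} cone of algebraic volume polynomials. A linear inequality valid on this cone comes, up to a small perturbation, from a section of a line bundle on $Q$. We add a combination of mixed Monge-Ampère energies to the logarithm of its norm and maximize over orthonormal bases. This gives a positive current on $Z$, which forces $f$ to satisfy almost the same inequality.

Two ideas in this argument come from earlier work. Ben Yaacov and Hrushovski \cite{BYH22} used the duality of \cite{BDPP13} and \cite{BFJ09} to realize abstract height functions by irreducible curves. Deducing height inequalities from polynomials in Hilbert or Chow coordinates goes back to Cornalba--Harris \cite{CH88}, Bost \cite{Bos94} and Zhang \cite{Zha96}. The new step is Proposition \ref{prop:Key}, where the line bundles exist only locally over the smooth locus of $\pi$.

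\subsection{Structure of the paper}
Section \ref{sec:Pre} collects the results that we quote. In Section \ref{sec:Tools} we construct the local line bundles and estimate their Bergman functions near the singular fibres. Section \ref{sec:Cone} defines $Q$ and the associated convex cone. Theorem \ref{thmA} is proved in Section \ref{sec:A}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{sec:BC}.

\subsection{What remains open}
We do not settle (Q1) and (Q2) in full. The method needs the classes to be algebraic on the fibres. For instance it gives nothing for a threefold with $h^{2,0}>0$ fibred by a Lefschetz pencil, since a transcendental class stays transcendental on an ample surface.

\section{Preliminaries}\label{sec:Pre}
We set $dd^c:=\frac{i}{2\pi}\partial\bar\partial$, and curvature forms are normalized to represent $c_1$. For a fibration $\pi:X\to Z$ we denote by $\Sigma\subsetneq Z$ the analytic set of critical values, and we put $Z^\circ:=Z\setminus\Sigma$, $X_z:=\pi^{-1}(z)$ and $X_U:=\pi^{-1}(U)$. Over the connected manifold $Z^\circ$ the map $\pi$ is a smooth fibre bundle.

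\begin{lem}\label{lem:Rat}
Let $F$ be a smooth fibre.
\begin{itemize}
\item[(i)] A Kähler class $\alpha$ with $\alpha|_F\in\NS(F)_\R$ is a limit of Kähler classes which are rational on every smooth fibre.
\item[(ii)] If all holomorphic $2$-forms on $X$ restrict to zero on $F$, then $\alpha|_F\in\NS(F)_\R$ for every $\alpha\in H^{1,1}(X,\R)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $I$ be the image of $H^2(X,\Q)$ in $H^2(F,\Q)$. In (i) we have $\alpha|_F\in(I\cap\NS(F)_\Q)\otimes\R$. Thus $\alpha|_F=\sum_l t_lc_l|_F$, with $t_l\in\R$, $c_l\in H^2(X,\Q)$ and $c_l|_F$ of type $(1,1)$. The class $c_l$ and its $(1,1)$-part have the same restriction. So for rational $t'_l$ close to $t_l$, the class $\alpha+\sum_l(t_l'-t_l)c_l^{1,1}$ is Kähler and rational on $F$. By parallel transport it is rational on every smooth fibre. In (ii) the Hodge structure $I$ has pure type $(1,1)$, hence $I\subset\NS(F)_\Q$.
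\end{proof}

We will use the two standard extension theorems for plurisubharmonic (psh) functions. A psh function on the complement of a nowhere dense analytic subset of a manifold extends uniquely if it is locally bounded above near that subset. It always extends if the subset has codimension at least two.

\subsection{Movable curves.}
For a projective manifold $Q$ of dimension $q\geq1$, let $\mathrm{Mov}(Q)\subset N_1(Q)_\R$ be the dual of the cone of pseudoeffective divisor classes.

\begin{thm}[Theorem A and \S 2, \cite{BFJ09}]\label{thm:BFJ}
The volume is $C^1$ on the big cone of $N^1(Q)_\R$, with differential $q\langle L^{q-1}\rangle$ at $L$. The class $\langle L^{q-1}\rangle\in N_1(Q)_\R$ is a limit of classes $\mu_*(P^{q-1})$, where $\mu:Q'\to Q$ is a birational morphism from a projective manifold and $P$ is nef on $Q'$.
\end{thm}

The next lemma is due to Lehmann and Xiao \cite{LX19}; see also \cite{BYH22}. We include the short argument.

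\begin{lem}\label{lem:Mov}
Let $Q^\circ\subset Q$ be a non-empty Zariski open set. Every class in $\mathrm{Mov}(Q)$ is a limit of positive multiples of classes of irreducible curves meeting $Q^\circ$.
\end{lem}
\begin{proof}
It is enough to consider an interior class $c$. The pseudoeffective classes $L$ with $L\cdot c=1$ form a compact set, on which the volume attains its maximum at a big class $L$. By Theorem \ref{thm:BFJ}, $c$ is a positive multiple of $\langle L^{q-1}\rangle$. In the approximating classes $\mu_*(P^{q-1})$ we may perturb $P$ to be ample and rational, and then we apply Bertini's theorem.
\end{proof}

\subsection{Deligne pairings and adjoint bundles.}
\begin{thm}[\cite{Elk90}; \S1 of \cite{Zha96}; \cite{Mor99}]\label{thm:Del}
Let $p:\mathcal Y\to Q$ be a flat morphism of relative dimension $n$ between integral complex projective varieties, with $Q$ smooth. Let $M_0,\dots,M_n$ be line bundles on $\mathcal Y$ with smooth Hermitian metrics. The Deligne pairing $\langle M_0,\dots,M_n\rangle$ is a Hermitian line bundle on $Q$, symmetric and multilinear in the $M_j$, with the following properties.
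\begin{itemize}
\item[(i)] Its degree on a smooth curve $\Gamma\to Q$ is the intersection number $(M_0\cdots M_n)$ on $\mathcal Y\times_Q\Gamma$.
\item[(ii)] Its metric is continuous on all of $Q$. Where the fibres of $p$ are smooth, the metric is smooth and its curvature is the fibre integral of the product of the curvature forms.
\item[(iii)] If $\mathcal Y\subset Q\times\mathbb P^N$ and $M_j=\mathcal O(1)$ for all $j$, it is the pull-back of $\mathcal O(1)$ under the morphism sending a point of $Q$ to the Chow form of its fibre.
\end{itemize}
\end{thm}

\begin{thm}[Theorem 1.2, \cite{Ber09}]\label{thm:Ber}
Let $\pi:M\to U$ be a proper holomorphic submersion with $M$ Kähler, and let $L$ be a Hermitian line bundle on $M$ with positive curvature. Then $\pi_*(K_{M/U}\otimes L)$ with its $L^2$ metric is Nakano positive.
\end{thm}

\begin{thm}[\cite{Dem82}, \cite{Dem92}]\label{thm:Dem}
Let $L$ be a line bundle on a projective manifold $F$ of dimension $n$, and let $\omega$ be a Kähler form on $F$.
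\begin{itemize}
\item[(i)] Suppose that $L$ has a possibly singular metric with curvature at least $\omega$. Then every $\bar\partial$-closed $L$-valued $(n,1)$-form $b$ in $L^2$ can be written $b=\bar\partial h$ with $\|h\|^2\leq C\|b\|^2$, where $C$ depends only on $n$.
\item[(ii)] If $L$ is ample and its Seshadri constant is greater than $2n$ at every point, then $K_F\otimes L$ is very ample.
\end{itemize}
\end{thm}

\section{Tools.}\label{sec:Tools}
Since $\V$ is a closed cone, Lemma \ref{lem:Rat} reduces Theorem \ref{thmA} to the case where the classes $\alpha_i$ are integral on the smooth fibres. We assume this until the end of Section \ref{sec:A}.

Fix Kähler forms $\omega_i\in\alpha_i$, and Kähler forms $\omega$ on $X$ and $\omega_Z$ on $Z$. Fix a smooth metric on the line bundle $K_{X/Z}:=K_X\otimes\pi^*K_Z^{-1}$ over all of $X$, with curvature $\kappa$. By Lemma 2.1 in \cite{DP04} there is a function $\rho\leq-1$ on $Z$, smooth on $Z^\circ$, such that $dd^c\rho\geq-C\omega_Z$ and locally $\rho=\log\sum_j|f_j|^2+O(1)$, where the $f_j$ generate the ideal of $\Sigma$. If $\Sigma=\emptyset$ we take $\rho=-1$.

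Throughout, $k\geq k_0$ is a large integer. The positive constants $k_0,A,C,c$ depend only on the data just fixed, while $C_k,c_k$ may also depend on $k$. We take $k_0$ so large that the forms
$$
\Omega_i:=k\omega_i+\kappa
$$
are Kähler on $X$.

\subsection{Local line bundles.}
Let $U\subset Z^\circ$ be a coordinate ball. Then $X_U$ retracts onto a fibre, so $k\omega_i$ has an integral class on $X_U$. Hence it is the curvature of a Hermitian holomorphic line bundle on $X_U$. Two such bundles differ by a unitary flat bundle, so their isometry classes form a torsor under $\mathrm{Hom}(\pi_1(X_U),U(1))$. Restriction to a smaller ball is a bijection on isometry classes. These classes therefore form a locally constant sheaf of non-empty sets on $Z^\circ$.

On the universal cover $\widetilde Z$ of $Z^\circ$ this sheaf is constant, and we choose one global section for each $i$. Call $U\subset\widetilde Z$ a \emph{small ball} if it maps isomorphically onto a coordinate ball of $Z^\circ$, with which we then identify it. For each small ball we have Hermitian line bundles $L_1,\dots,L_m$ on $X_U$ with curvatures $k\omega_1,\dots,k\omega_m$. Up to holomorphic isometry they are compatible with restriction to smaller balls.

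\begin{lem}\label{lem:VA}
For $k\geq k_0$ the bundles $K_{X_z}\otimes L_i$ are very ample for all $z\in U$. Moreover $\mathcal V_i:=\pi_*(K_{X/Z}\otimes L_i)$ is a Nakano positive vector bundle on $U$ with fibres $H^0(X_z,K_{X_z}\otimes L_i)$. Its rank $N_i$ does not depend on $U$, and $N_i\geq n+2$.
\end{lem}
\begin{proof}
By Lelong's monotonicity formula in a finite atlas of $X$, every irreducible compact curve $\Gamma\subset X$ satisfies $\int_\Gamma\omega_i\geq c\,\mathrm{mult}_x\Gamma$ for all $x$. So the ample bundle $L_i|_{X_z}$ has Seshadri constants at least $ck$, and Theorem \ref{thm:Dem}(ii) applies. The other statements follow from Kodaira vanishing, Riemann--Roch and Theorem \ref{thm:Ber}.
\end{proof}

\subsection{Uniform estimates.}
As we move in $\widetilde Z$, the bundle on a given fibre changes by flat twists over which we have no control. The next estimate holds for all of them. It is essential that $A$ does not depend on $k$.

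\begin{prop}\label{prop:Berg}
Let $z\in Z^\circ$, and let $L$ be any Hermitian line bundle on $X_z$ with curvature $k\omega_i|_{X_z}$. Let $(s_l)$ be an $L^2$-orthonormal basis of $H^0(X_z,K_{X_z}\otimes L)$. Set $B:=\sum_l|s_l|^2$, using on $K_{X_z}$ the fixed metric of $K_{X/Z}$. Then
$$
\sup_{X_z}|\log B|\leq A|\rho(z)|+C_k.
$$
\end{prop}
\begin{proof}
Recall that $B(x)=\sup_{s\neq0}|s(x)|^2/\|s\|^2$. The functions $f_j\circ\pi$ vanish on the common zero set of the maximal minors of $d\pi$. By the Nullstellensatz and compactness there is a constant $A_0$, independent of $k$ and $z$, such that
$$
|\Lambda^rd\pi|\geq c\,\epsilon\quad\text{on }X_z,\qquad\text{where }\epsilon:=e^{A_0\rho(z)}\leq1.
$$
Fix $x\in X_z$. By translating and permuting the coordinates of a fixed finite atlas, we get coordinates $(w,y)\in\C^n\times\C^r$ centred at $x$, defined on a ball of fixed radius, with $|\det\partial_y\pi(x)|\geq c\epsilon$. The derivatives of $\pi$ are bounded, so $\|\partial_y\pi(x)^{-1}\|\leq C/\epsilon$. By the quantitative implicit function theorem, a neighbourhood $D$ of $x$ in $X_z$ is a holomorphic graph over $\{|w|<\tau\}$, where $\tau:=c\epsilon^2\leq 1$.

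On $D$ the form $\omega$ is at least $c$ times the Euclidean form in $w$. The frame $dw:=dw_1\wedge\dots\wedge dw_n$ of $K_{X_z}$ satisfies $c\epsilon\leq|dw|(x)\leq C$, because its norm is comparable to $|\det\partial_y\pi|$. Let $\varphi$ be a uniformly bounded potential of $\omega_i$ on the ambient chart. Since $D$ is a ball, $L|_D$ has a holomorphic frame $e$ with $|e|^2=e^{-k\varphi}$, so that $c_k\leq|e|\leq C_k$. The mean value inequality on $D$ now gives
\begin{equation}\label{eq:Up}
B(x)\leq C_k\tau^{-2n}.
\end{equation}

For the lower bound, choose a function $\Upsilon\leq0$ on $X$, smooth away from $x$, with
$$
\Upsilon=n\log\mathrm{dist}(\cdot,x)^2+O(1),\qquad dd^c\Upsilon\geq-C\omega,
$$
uniformly in $x$. Such a function is obtained by cutting off a logarithm at a fixed scale in the ambient chart. For $k\geq k_0$ we have $k\omega_i+dd^c\Upsilon\geq\omega$. Let $\chi$ be a cut-off function with compact support in $D$, equal to $1$ on $\{|w|\leq\tau/2\}$, with $0\le\chi\le1$ and $|\bar\partial\chi|_\omega\leq C/\tau$. On the support of $b:=\bar\partial(\chi\,dw\otimes e)$ we have $e^{-\Upsilon}\leq C\tau^{-2n}$. Hence
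$$
\int_{X_z}|b|^2_\omega\,e^{-\Upsilon}\,dV_\omega\leq C_k\,\tau^{-2}\,\tau^{-2n}\,\tau^{2n}=C_k\tau^{-2}.
$$
By Theorem \ref{thm:Dem}(i) there is $h$ with $\bar\partial h=b$ whose squared $L^2$ norm with weight $e^{-\Upsilon}$ is at most $C_k\tau^{-2}$. Near $x$ the form $h$ is holomorphic and $e^{-\Upsilon}$ is not integrable on $X_z$, so $h(x)=0$. The holomorphic section $s:=\chi\,dw\otimes e-h$ therefore satisfies $|s(x)|^2\geq c_k\epsilon^2$ and $\|s\|^2\leq C_k\tau^{-2}$. Thus $B(x)\geq c_k\epsilon^2\tau^2$. Together with (\ref{eq:Up}) this proves the estimate with $A:=(4n+6)A_0$.
\end{proof}

\section{A convex cone of algebraic volume polynomials.}\label{sec:Cone}
Fix $k\geq k_0$. Set $W:=\prod_{i=1}^m\mathbb P^{N_i-1}$, and let $H_i$ be the hyperplane bundle of the $i$-th factor, with Fubini--Study curvature $\vartheta_i$.

For a small ball $U$, let $\mathcal E_U$ be the total space of $\bigoplus_i\mathcal V_i^{\oplus N_i}$. A point of $\mathcal E_U$ over $z$ is a list $s=(s^1,\dots,s^m)$, where $s^i=(s^i_1,\dots,s^i_{N_i})$ is a tuple of sections of $K_{X_z}\otimes L_i$. We consider the open sets
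$$
\mathcal F_U\subset\mathcal E_U^\circ\subset\mathcal E_U,
$$
where $s\in\mathcal E^\circ_U$ if no tuple $s^i$ has a common zero, and $s\in\mathcal F_U$ if every $s^i$ is a basis. Vanishing of $s^i$ at a given point of $X_z$ imposes $N_i$ independent conditions. By Remmert's theorem and Lemma \ref{lem:VA},
\begin{equation}\label{eq:Codim}
\mathcal E_U\setminus\mathcal E_U^\circ\ \text{ is analytic of codimension at least }\min_iN_i-n\geq2.
\end{equation}

Each $s\in\mathcal F_U$ embeds $X_z$ in $W$. The images form a smooth family. Since the Douady space of $W$ is the analytification of its Hilbert scheme, we get a holomorphic map
$$
\Phi:\mathcal F_U\longrightarrow\mathrm{Hilb}(W).
$$

\begin{lem}\label{lem:Q}
The reduced Zariski closure $Q_0$ of $\Phi(\mathcal F_U)$ is an irreducible projective variety of positive dimension, and it does not depend on the small ball $U\subset\widetilde Z$.
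\end{lem}
\begin{proof}
The manifold $\mathcal F_U$ is connected. So the Hilbert polynomial is constant on it, and it is not the union of two proper analytic subsets. Thus $Q_0$ is projective and irreducible. By the identity theorem, the image of any non-empty open subset of $\mathcal F_U$ has the same closure. Overlapping small balls therefore give the same $Q_0$, and $\widetilde Z$ is connected. Finally $Q_0$ is invariant under the group $\prod_i\mathrm{PGL}_{N_i}$, which is transitive on $W$. As $\dim W>n$, it is not a point.
\end{proof}

Let $Q\to Q_0$ be a projective resolution of singularities, and let $p:\mathcal Y\subset Q\times W\to Q$ be the pull-back of the universal family. Choose a non-empty Zariski open set $Q^\circ\subset Q$ over which the fibres of $p$ are smooth and connected, and which maps isomorphically onto an open subset of $Q_0$. We identify $Q^\circ$ with that subset. Since $p$ is flat with geometrically integral generic fibre, $\mathcal Y$ is integral.

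Let $\mathcal J$ be the set of sequences $J=(j_0\leq\dots\leq j_n)$ in $\{1,\dots,m\}$, and write $\alpha^J:=\alpha_{j_0}\cdots\alpha_{j_n}$, with the same notation for forms. We identify a homogeneous polynomial $P$ of degree $n+1$ with the vector $(\partial_{j_0}\cdots\partial_{j_n}P)_J$ in the Euclidean space $\R^{\mathcal J}$. The polynomial of Theorem \ref{thmA} then corresponds to
$$
f=\Big(\int_X\pi^*\gamma\cdot\alpha^J\Big)_{J\in\mathcal J}.
$$
Set $\Lambda_J:=\langle H_{j_0},\dots,H_{j_n}\rangle$. For $a\in\R^{\mathcal J}$ put $\Lambda_a:=\sum_Ja_J\Lambda_J$, which is a Hermitian line bundle on $Q$ when $a$ is integral. Let $\mathcal C_k\subset\R^{\mathcal J}$ be the closure of the convex cone
$$
\big\{(\Lambda_J\cdot c)_J\,:\,c\in\mathrm{Mov}(Q)\big\}.
$$

\begin{prop}\label{prop:Cone}
We have $\mathcal C_k\subset\V$. Moreover, let $v\in\R^{\mathcal J}$ and $\delta\geq0$. Suppose that $a\cdot v\geq-\delta|a|$ for every $a\in\mathbb Z^{\mathcal J}$ with $H^0(Q,\Lambda_a)\neq0$. Then $\mathrm{dist}(v,\mathcal C_k)\leq\delta$.
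\end{prop}
\begin{proof}
Let $\Gamma$ be the normalization of an irreducible curve in $Q$ meeting $Q^\circ$. Then $\mathcal Y\times_Q\Gamma$ is flat over $\Gamma$ with geometrically integral generic fibre, so it is an integral projective variety of dimension $n+1$. The bundles $H_i$ are globally generated on it. By Theorem \ref{thm:Del}(i) their volume polynomial is $(\Lambda_J\cdot\Gamma)_J$. Lemma \ref{lem:Mov} now gives $\mathcal C_k\subset\V$.

Let $H:=\sum_iH_i$, which defines the Segre embedding of $W$. By Theorem \ref{thm:Del}(iii), $\langle H,\dots,H\rangle$ is the pull-back of an ample bundle under a morphism which is injective on $Q^\circ$. So it is big, and by multilinearity it equals $\Lambda_{a_0}$ for some $a_0$.

Suppose that $a\in\R^{\mathcal J}$ is non-negative on $\mathcal C_k$. Then $\Lambda_a$ is non-negative on $\mathrm{Mov}(Q)$, hence pseudoeffective, and $\Lambda_{a+ta_0}$ is big for $t>0$. Thus $a$ is a limit of rational vectors $a'$ with $\Lambda_{a'}$ big. A positive multiple of such a $\Lambda_{a'}$ has a non-zero section. The hypothesis therefore gives $a\cdot v\geq-\delta|a|$.

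Finally let $v'$ be the point of $\mathcal C_k$ nearest to $v$, and take $a:=v'-v$. Since $\mathcal C_k$ is a closed convex cone, $a$ is non-negative on $\mathcal C_k$ and $a\cdot v'=0$. Hence $-|a|^2=a\cdot v\geq-\delta|a|$, that is $|a|\leq\delta$.
\end{proof}

\section{Theorem \ref{thmA}}\label{sec:A}
In this section we fix $k\geq k_0$, a vector $a\in\mathbb Z^{\mathcal J}$ and a non-zero section $\sigma\in H^0(Q,\Lambda_a)$. By Theorem \ref{thm:Del}(ii) we can scale $\sigma$ so that $\psi:=\log|\sigma|^2\leq0$ on $Q$, and we have
\begin{equation}\label{eq:Psi}
dd^c\psi=-\sum_Ja_J\,p_*(\vartheta^J)\quad\text{on }Q^\circ\setminus\{\sigma=0\}.
\end{equation}
We consider the closed $(1,1)$-current
$$
\theta:=\sum_Ja_J\,\pi_*(\Omega^J)
$$
on $Z$, which is smooth on $Z^\circ$. The coefficients $a_J$ may have both signs. Our aim is to show that the class of $\theta$ is nevertheless almost pseudoeffective.

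\subsection{The energy on the space of sections.}
Let $U$ be a small ball. On $\mathcal E_U^\circ\times_UX_U$ define the smooth functions
$$
u_i(s,x):=\log\sum_{l=1}^{N_i}|s^i_l(x)|^2.
$$
The form $\Omega_i':=\Omega_i+dd^cu_i$ is the pull-back of $\vartheta_i$ under $(s,x)\mapsto[s^i(x)]$, so it is semipositive. For $s\in\mathcal E^\circ_U$ over $z$, consider the mixed Monge-Ampère energies
\begin{equation}\label{eq:Energy}
E_J(s):=\sum_{t=0}^n\int_{X_z}u_{j_t}\,\Omega'_{j_0}\wedge\dots\wedge\Omega'_{j_{t-1}}\wedge\Omega_{j_{t+1}}\wedge\dots\wedge\Omega_{j_n},
\end{equation}
and set $E_a:=\sum_Ja_JE_J$. These functions are smooth on $\mathcal E_U^\circ$.

\begin{lem}\label{lem:G}
Let $\phi$ be a smooth potential of $\theta$ on $U$. There is a unique function $G$ on $\mathcal E_U$ such that $G+\phi$ is psh and $G=\psi\circ\Phi+E_a$ on $\mathcal F_U':=\Phi^{-1}(Q^\circ\setminus\{\sigma=0\})$. It satisfies $G\leq E_a$ on $\mathcal E_U^\circ$.
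\end{lem}
\begin{proof}
By Lemma \ref{lem:Q}, $\mathcal F'_U$ is the complement of a proper analytic subset of $\mathcal F_U$. On $\mathcal E_U^\circ\times_UX_U$, applying $dd^c$ to the sum of the integrands in (\ref{eq:Energy}) gives a telescoping sum equal to $(\Omega')^J-\Omega^J$. Fibre integration commutes with $dd^c$ and with base change. Hence
$$
dd^cE_J=\Phi^*p_*(\vartheta^J)-\pi_*(\Omega^J)\quad\text{on }\mathcal F'_U.
$$
By (\ref{eq:Psi}), the function $\psi\circ\Phi+E_a+\phi$ is pluriharmonic on $\mathcal F'_U$. It is bounded above by $E_a+\phi$, which is continuous on $\mathcal E^\circ_U$. So it extends as a psh function first to $\mathcal F_U$ and then to $\mathcal E_U^\circ$, with the same upper bound. By (\ref{eq:Codim}) it extends further to $\mathcal E_U$.
\end{proof}

\subsection{The envelope on the base.}
Call $s\in\mathcal E_U$ \emph{orthonormal} if each $s^i$ is an $L^2$-orthonormal basis. For $z\in U$ define
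$$
g(z):=\max\{G(s)\,:\,s\text{ is orthonormal and lies over }z\}.
$$
The orthonormal points form a fibre bundle over $U$ with compact fibres. So the maximum is attained and $g$ is upper semicontinuous. Holomorphic isometries of the $L_i$ preserve $\Phi$, $E_a$ and the $L^2$ metrics. Thus $g$ is a well-defined function on $\widetilde Z$.

\begin{prop}\label{prop:Env}
The function $g$ is $\theta$-psh on $\widetilde Z$ and not identically $-\infty$. It satisfies
\begin{equation}\label{eq:Growth}
g\leq C|a|k^n|\rho|+C_k|a|.
\end{equation}
\end{prop}
\begin{proof}
We first claim that
\begin{equation}\label{eq:Ball}
G(s)\leq g(z)\quad\text{if $s$ lies over $z$ and the Gram matrix of each $s^i$ is at most }\mathrm{Id}.
\end{equation}
By the singular value decomposition we can write $s^i=e^i\,\mathrm{diag}(\lambda^i)\,T^i$. Here $e^i$ is an orthonormal basis, $T^i$ is a unitary matrix and $|\lambda^i_l|\leq1$. As a function of all the $\lambda^i_l$, the value of $G$ is psh or identically $-\infty$ on the whole affine space. This is where the extension of $G$ to all of $\mathcal E_U$ is needed. Its maximum on the closed unit polydisc is attained where all $|\lambda^i_l|=1$, and there $s$ is orthonormal. This proves (\ref{eq:Ball}). The points considered in (\ref{eq:Ball}) contain an open subset of $\mathcal E_U$, so $g\not\equiv-\infty$.

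Now fix $z_0\in U$, a complex line $z(t)=z_0+t\zeta$, and an orthonormal $s_0$ over $z_0$ with $G(s_0)=g(z_0)$. Extend each basis $s_0^i$ to a normal holomorphic frame $s^i(t)$ of $\mathcal V_i$ along the line. Its Gram matrix is
$$
\mathrm{Id}-|t|^2\Theta_i+O(|t|^3),
$$
where $\Theta_i$ is positive definite by Lemma \ref{lem:VA}. So (\ref{eq:Ball}) gives $G(s(t))\leq g(z(t))$ for small $t$. For all small $R>0$, Lemma \ref{lem:G} then yields
$$
(g+\phi)(z_0)=(G+\phi)(s_0)\leq\int_0^1(G+\phi)\big(s(Re^{2\pi i\nu})\big)\,d\nu\leq\int_0^1(g+\phi)\big(z(Re^{2\pi i\nu})\big)\,d\nu.
$$
Since $g$ is upper semicontinuous, $g+\phi$ is psh.

Finally, if $s$ is orthonormal, Proposition \ref{prop:Berg} gives $|u_i|\leq A|\rho(z)|+C_k$ on $X_z$. Each product of forms in (\ref{eq:Energy}) is a positive measure on $X_z$. Its mass is a product of $n$ of the classes $\{\Omega_j\}$, so it is at most $Ck^n$. As $G\leq E_a$, we obtain (\ref{eq:Growth}).
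\end{proof}

\begin{prop}\label{prop:Key}
The class $\{\theta\}+C|a|k^n\{\omega_Z\}$ is pseudoeffective on $Z$, for a constant $C$ independent of $k$, $a$ and $\sigma$.
\end{prop}
\begin{proof}
For $z\in Z^\circ$ take the supremum of $g$ over all the points of $\widetilde Z$ above $z$, and let $\hat g$ be the upper semicontinuous regularization of the resulting function. Locally this is an envelope of $\theta$-psh functions, and by (\ref{eq:Growth}) they are uniformly bounded above. So $\hat g$ is $\theta$-psh on $Z^\circ$ and satisfies (\ref{eq:Growth}).

For suitable $M=C|a|k^n$ and $M'=C'|a|k^n$, the function $\Psi:=\hat g+M\rho$ is therefore bounded above on $Z^\circ$, and
\begin{equation}\label{eq:Off}
\theta+M'\omega_Z+dd^c\Psi\geq0\quad\text{on }Z^\circ.
\end{equation}
It remains to cross $\Sigma$. Write $\theta=\theta^+-\theta^-$ according to the signs of the $a_J$. The currents $\theta^\pm$ are closed and positive. They put no mass on $\Sigma$, because they are push-forwards of smooth forms and $\pi^{-1}(\Sigma)$ has measure zero.

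Let $\phi^+$ be a local psh potential of $\theta^++M'\omega_Z$. By (\ref{eq:Off}), $\Psi+\phi^+$ is psh outside $\Sigma$. It is locally bounded above, so it extends across $\Sigma$. Hence $\Psi\in L^1(Z)$, and $T:=\theta^++M'\omega_Z+dd^c\Psi$ is a closed positive current on $Z$. Then
$$
T-\theta^-=\mathbf 1_\Sigma\,T+\mathbf 1_{Z^\circ}(T-\theta^-)
$$
is positive by (\ref{eq:Off}), and it represents $\{\theta\}+M'\{\omega_Z\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}.}
Let $k\geq k_0$, and let $a\in\mathbb Z^{\mathcal J}$ be such that $H^0(Q,\Lambda_a)\neq0$. Since $\gamma$ is movable, Proposition \ref{prop:Key} and the projection formula give
$$
\sum_Ja_J\int_X\pi^*\gamma\cdot\prod_{t=0}^n\big(k\alpha_{j_t}+c_1(K_{X/Z})\big)\geq-C|a|k^n\int_Z\gamma\cdot\{\omega_Z\}.
$$
The left-hand side equals $k^{n+1}\,a\cdot f+O(|a|k^n)$. Therefore
$$
a\cdot f\geq-\frac{C_\gamma}{k}\,|a|,
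$$
where $C_\gamma$ depends neither on $k$ nor on $a$. By Proposition \ref{prop:Cone},
$$
\mathrm{dist}(f,\V)\leq\mathrm{dist}(f,\mathcal C_k)\leq C_\gamma/k.
$$
Letting $k\to\infty$ gives $f\in\V$. If $Z$ is a curve, then $\gamma=1$ is movable and $f=f_\alpha$.\qed

\section{Theorems \ref{thmB} and \ref{thmC}}\label{sec:BC}
We say that a compact Kähler manifold has property $(P)$ if the volume polynomial of every tuple of nef classes on it is algebraic. Let $X'\to X$ be a surjective generically finite holomorphic map of compact Kähler manifolds. Pull-back preserves nefness and multiplies volume polynomials by the degree. Hence $(P)$ for $X'$ implies $(P)$ for $X$.

\subsection{Proof of Theorem \ref{thmB}.}
The case $\dim X=1$ is trivial. Otherwise we blow up smooth centres so that $h$ becomes a holomorphic map to $\mathbb P^1$. This keeps the manifold Kähler and does not change its holomorphic $2$-forms. The Stein factorization of $h$ is a fibration over a smooth curve. The condition $dh\wedge\eta=0$ says that $\eta$ restricts to zero on its general fibre. By Lemma \ref{lem:Rat}(ii), Theorem \ref{thmA} applies to all tuples of Kähler classes. Nef classes are limits of Kähler classes, and $\V$ is closed.\qed

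\subsection{Proof of Theorem \ref{thmC}.}
\textbf{Case (i).} After blowing up, there is a morphism $X\to R$ onto a projective manifold of dimension at most $2$ whose general fibre is rationally connected. Such a fibre has no non-zero holomorphic forms of positive degree (\cite{Kol96}, IV.3). So over a dense open subset of $R$, every holomorphic $2$-form on $X$ is pulled back from $R$. If $\dim R\leq1$ all these forms vanish, and Theorem \ref{thmB} applies to any non-constant rational function on $X$. If $\dim R=2$ it applies to the pull-back of a non-constant rational function on $R$.

\medskip\noindent
\textbf{Case (ii).} By Theorem 1.1 in \cite{Lin17}, $X$ is the central fibre of a deformation containing projective fibres $X_{t_l}$ with $t_l\to0$. After resolving the base and passing to a subsequence, we may assume that the base is smooth. Small deformations of a uniruled compact Kähler manifold are uniruled (\cite{Fuj81}). So $X_{t_l}$ has $(P)$ for large $l$, by case (i). Any Kähler forms on $X$ extend to smooth families of Kähler forms on the nearby fibres (\cite{KS60}). Their volume polynomial on $X$ is thus a limit of elements of $\V$. Passing to nef limits, $X$ has $(P)$.

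\medskip\noindent
\textbf{Case (iii).} By case (i) we may assume that $X$ is not uniruled. The minimal model and abundance theorems for threefolds (\cite{K92}) then show that $X$ has a good minimal model, and that its Kodaira dimension is $0$, $1$ or $2$.

\emph{Kodaira dimension $0$.} By \cite{Dru18}, the minimal model has a finite cover, étale in codimension one, which is a product of an abelian variety, of Calabi--Yau varieties of dimension at least three, and of symplectic varieties. By hypothesis the abelian factor is a point. So the cover is a Calabi--Yau threefold, which has no non-zero reflexive $2$-forms. Hence $h^{2,0}(X)=0$, and Theorem \ref{thmB} applies.

\emph{Kodaira dimension $1$.} After blowing up, the Iitaka fibration is a morphism $X\to B$ onto a curve, whose general fibre $F$ has Kodaira dimension $0$. If all holomorphic $2$-forms on $X$ restrict to zero on $F$, Theorem \ref{thmB} applies. Otherwise $F$ is birational to a K3 or an abelian surface $F_0$, and $H^{2,0}(F)$ is spanned by the restriction of a global closed form.

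Over a Zariski open subset of $B$, the minimal models of the fibres then form a smooth polarized family in which $H^{2,0}$ is flat. By the infinitesimal Torelli theorem for surfaces with trivial canonical bundle, this family is isotrivial. A finite base change $B'\to B$ therefore gives a dominant rational map $F_0\times B'\dashrightarrow X$. By hypothesis $F_0$ must be a K3 surface, so all holomorphic $2$-forms on $F_0\times B'$ come from $F_0$. Theorem \ref{thmB}, with $h$ pulled back from $F_0$, applies to a resolution of the indeterminacy of this map. Thus $X$ has $(P)$.

\emph{Kodaira dimension $2$.} After blowing up, the Iitaka fibration is an elliptic fibration $X\to S$ over a surface. If its $j$-invariant were constant, a generically finite base change $S'\to S$ would make it birational to a product $E\times S'$ with $E$ an elliptic curve, which is excluded. So $j$ is non-constant, and we check the hypothesis of Theorem \ref{thmB} for $h=j$.

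Over a small ball $U$ in the smooth locus, with coordinates $u=(u_1,u_2)$, the fibration is $(U\times\C)/(\mathbb Z+\tau(u)\mathbb Z)$ with $\tau$ holomorphic. A holomorphic $2$-form lifts to
$$
\eta=b(u,w)\,du_1\wedge du_2+\lambda\wedge dw,\qquad\lambda=\lambda_1(u,w)\,du_1+\lambda_2(u,w)\,du_2.
$$
Invariance under $w\mapsto w+1$ and $w\mapsto w+\tau(u)$ shows that $\lambda$ is doubly periodic in $w$, hence independent of $w$. It also gives
$$
b(u,w+1)=b(u,w),\qquad\big(b(u,w)-b(u,w+\tau)\big)\,du_1\wedge du_2=\lambda\wedge d\tau.
$$
So $\partial_wb$ is doubly periodic, and $b$ is affine in $w$. Being periodic, $b$ is independent of $w$. Therefore $\lambda\wedge d\tau=0$. Since $dj$ is a multiple of $d\tau$, we get $dj\wedge\eta=0$ over $U$, and hence on $X$.\qed

\end{document}
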